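\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\FF}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Large deviations for extreme gaps of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large deviations of the very long and the very short gaps of
the circular $\beta$-ensemble, for every $\beta>0$. Let $\rho_n$ be the expected
number of gaps beyond a given threshold. Throughout the range
$1\ll\rho_n\ll n$, the point process of these gaps satisfies a large deviation
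principle with speed $\rho_n$ and the entropy rate function of a Poisson
process. The probability that no such gap occurs is
$\exp\{-(1+o(1))\rho_n\}$. This gives the lower tail of the largest gap and the
upper tail of the smallest gap, with sharp constants in the exponent. The large
deviation principle for the number of extreme gaps also holds in the bulk of the
Gaussian $\beta$-ensembles with $\beta\ge1$, including the GOE, GUE and GSE.
\end{abstract}
\maketitle

\section{Introduction}

Extreme spacings probe the repulsion between eigenvalues far from the scale of
a typical gap. Their limit laws are the ones that independent gaps would
produce, although eigenvalues form a rigid system with long-range correlations.
This paper asks whether that apparent independence survives on events of
exponentially small probability. For instance, how likely is it that the largest
gap of a Haar unitary matrix has only half its usual size? We answer this
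question for both kinds of extreme gaps and at every inverse temperature
$\beta>0$.

The typical behavior has been studied extensively. Vinson \cite{V} and Ben Arous
and Bourgade \cite{BB} treated the CUE and GUE, and Feng and Wei \cite{FW1} found
the fluctuations of the largest gaps in these ensembles. Universality results
appear in \cite{B,C,LLM}. For the circular $\beta$-ensemble, the Poisson limit of
the smallest gaps is due to Feng and Wei \cite{FW2} for integer $\beta$ and to Xu
\cite{X1} for all $\beta>0$. The probability of one long gap was computed by
Valk\'o and Vir\'ag \cite{VV} in the bulk limit, and uniformly in the matrix size
by Xu \cite{X2}. These results concern thresholds that a bounded number of gaps
are expected to cross.

Large deviation principles (LDPs) for log-gases are known at much higher
speeds: $n^2$ for the spectral measure \cite{BG} and $n$ for the empirical field
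\cite{LS}. They do not detect a family of $o(n)$ gaps. For rare configurations of
a Poisson process, Hirsch and Owada \cite{HO} proved an LDP whose speed is the
expected number of configurations. Their argument rests on spatial
independence. To our knowledge, the corresponding problem for eigenvalues has
been open even for $\beta=2$.

Measure gaps in units of the mean spacing, and call a gap extreme if it lies in
$A$, where $A=(L,\infty)$ with $L$ large or $A=(0,\varepsilon)$ with $\varepsilon$
small. Let $\rho$ be the expected number of extreme gaps. We obtain three
results.
\begin{enumerate}
\item In the circular $\beta$-ensemble, the positions and sizes of the extreme
gaps satisfy a Poissonian LDP with speed $\rho$ whenever $1\ll\rho\ll n$.
\item The probability of seeing no extreme gap is $\exp\{-(1+o(1))\rho\}$. In
particular, the largest gap is at most $a\in(0,1)$ times its typical size with
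probability $\exp\{-n^{1-a^2+o(1)}\}$.
\item The number of extreme gaps in the bulk of a Gaussian $\beta$-ensemble with
$\beta\ge1$ satisfies the Poissonian LDP as well.
\end{enumerate}
The underlying estimate is uniform in the threshold. For bounded $\rho$ it also
yields the Poisson limit for the number of long gaps conjectured in
\cite[Conjecture~6.1]{X2}.

The difficulty is that we must compute the intensity of extreme gaps under
tilted laws whose relative entropy is of order $\rho$. An entropy budget of this
size could, a priori, change the number of extreme gaps by a constant factor. We
therefore resample each gap while keeping its midpoint and all other particles
fixed. The conditional law depends only on the distances to the other
particles, and it is stable when these distances change by factors close to
one. Convexity of the energy provides a coupling of the tilted and original laws
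with this property at all but roughly $\rho$ sites. At nearly all of the
exceptional sites, the conditional probability of an extreme gap is still
small, so they contribute $o(\rho)$.

The coupling comes from McCann's displacement convexity \cite{M}, which Erbar,
Huesmann and Lebl\'e \cite{EHL} applied to the one-dimensional log-gas. Johnston
\cite{J} used the same convexity defect, together with the Pr\'ekopa--Leindler
inequality, to prove Gaussian tails for a single gap.
Lemma~\ref{lem:window} below adapts his argument.

The complete absence of extreme gaps is not an open event, so the LDP gives no
lower bound for it. We treat it by moving the threshold continuously.
Log-concavity converts our intensity estimate into a differential inequality for
the constrained free energy.

Section~\ref{sec:model} states the results, and Section~\ref{sec:red} reduces the
LDP to two propositions. Section~\ref{sec:window} collects estimates for windows
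of consecutive particles. The two propositions are proved in
Sections~\ref{sec:stab} and~\ref{sec:good}. Section~\ref{sec:hard} deals with the
hard-core constraint, and Section~\ref{sec:gauss} with the Gaussian ensembles.

\section{Model definition and main results}\label{sec:model}

Fix $\beta>0$. The circular $\beta$-ensemble consists of $n$ angles with joint
density proportional to $\prod_{a<b}|e^{i\theta_a}-e^{i\theta_b}|^\beta$. Give
the label $0$ to a uniformly chosen particle and label the others
counterclockwise. Put $x_a=n\theta_a/(2\pi)$, extended to an increasing sequence
by $x_{a+n}=x_a+n$. The gaps are $g_i=x_{i+1}-x_i$. The vector
$g=(g_0,\dots,g_{n-1})$ is independent of $x_0/n\in\T:=\mathbb R/\Z$. Its law
$\P$ has density proportional to $e^{-V}$ on the simplex
$\{g_i>0,\ \sum_ig_i=n\}$, where
\[
V(g)=-\beta\sum_{0\le a<b<n}\log\sin\frac{\pi(x_b-x_a)}n .
\]
This law is invariant under cyclic shifts, so $\E g_i=1$. Sums over $i$ run
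over $0\le i<n$.

We treat two cases in parallel:
\[
\begin{array}{llll}
\text{long gaps:}& A=(L,\infty),& F(t)=\P(g_0>t),& \delta=1/L;\\[2pt]
\text{short gaps:}& A=(0,\varepsilon),& F(t)=\P(g_0<t),&
\delta=(\log(1/\varepsilon))^{-1/2}.
\end{array}
\]
In both cases set
\[
p=\P(g_0\in A),\qquad N=\sum_i\one\{g_i\in A\},\qquad \rho=\E N=np .
\]
A subscript $n$ indicates that $A=A_n$ depends on $n$. Given $g_i\in A$, the mark
$F(g_i)/p$ is uniform on $[0,1]$. The empirical measure of extreme gaps is
\[
\xi_n=\frac1{\rho_n}\sum_{i:\,g_i\in A_n}\delta_{(x_i/n,\;F(g_i)/p_n)} .
\]
It belongs to the space of finite measures on $\T\times[0,1]$, which we equip
with the weak topology. Let $\tau$ be Lebesgue measure on $\T\times[0,1]$. Put
$h(\mu\mid\tau)=\int(f\log f-f+1)\,d\tau$ if $\mu=f\tau$, and
$h(\mu\mid\tau)=\infty$ if $\mu\not\ll\tau$.

\begin{theorem}[LDP for extreme gaps]\label{thm:ldp}
Suppose that $p_n\to0$ and $\rho_n\to\infty$. Then $(\xi_n)$ satisfies an LDP
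with speed $\rho_n$ and good rate function $h(\,\cdot\mid\tau)$. In particular,
$N_n/\rho_n$ satisfies an LDP on $[0,\infty)$ with the same speed and rate
function $x\log x-x+1$.
\end{theorem}

We deduce this from a nonasymptotic estimate.

\begin{theorem}[Free energy]\label{thm:free}
For every $M\ge1$ there are $p_0,C>0$, depending only on $\beta$ and $M$, with the
following property. If $e^{-n}\le p\le p_0$ and the measurable functions
$f_i:(0,\infty)\to[-M,M]$ vanish outside $A$, then
\[
\Big|\log\E e^{\sum_if_i(g_i)}-\sum_i\E\big(e^{f_i(g_i)}-1\big)\Big|
\le\frac{C\rho}{(\log(1/p))^{1/2}} .
\]
\end{theorem}

If $\rho_n\to\lambda\in(0,\infty)$, the choice $f_i=\theta\one_A$ shows that $N_n$
converges to the Poisson law with mean $\lambda$. This is the limit theorem
mentioned in the introduction. The next result covers the weight
$f_i=-\infty$ on $A$.

\begin{theorem}[Hard-core constraint]\label{thm:hard}
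There are $p_0,C>0$, depending only on $\beta$, such that for $e^{-n}\le p\le p_0$,
\[
\big|\log\P(N=0)+\rho\big|\le\frac{C\rho}{(\log(1/p))^{1/4}} .
\]
\end{theorem}

To make this explicit, let $\gamma_\beta=\frac14(\frac\beta2+\frac2\beta-3)$, let
$\tau_\beta>0$ be the constant of \cite[Theorem~1.1]{X2} (see \eqref{eq:xu}
below), and put
\[
a_\beta=\frac{(\pi\beta)^\beta\,\Gamma(1+\beta/2)^3}{\Gamma(1+\beta)\Gamma(1+3\beta/2)} .
\]

\begin{corollary}[Largest and smallest gap]\label{cor:tails}
\leavevmode
\begin{enumerate}
\item[(i)] If $L\to\infty$ and $L=O(\sqrt{\log n})$, then
\[
-\log\P\big(\max_ig_i\le L\big)\sim
\frac{\beta\pi\tau_\beta}8\,n\,(\pi L)^{\gamma_\beta+1}
\exp\Big\{-\frac{\beta\pi^2L^2}{16}+\frac{(\beta-2)\pi L}4\Big\}.
\]
For $L=\frac{4a}\pi\sqrt{(\log n)/\beta}$, the right-hand side is $n^{1-a^2+o(1)}$.
\item[(ii)] If $\varepsilon\to0$ and $\varepsilon\ge n^{-1/(\beta+1)}$, then
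\[
-\log\P\big(\min_ig_i\ge\varepsilon\big)\sim
\frac{a_\beta}{\beta+1}\,n\,\varepsilon^{\beta+1}.
\]
\end{enumerate}
\end{corollary}

Finally, the Gaussian $\beta$-ensemble is the law of $\lambda_1<\dots<\lambda_n$
with density proportional to
$\prod_{a<b}(\lambda_b-\lambda_a)^\beta\exp\{-\frac{\beta n}2\sum_a\lambda_a^2\}$.

\begin{theorem}[Gaussian ensembles]\label{thm:gauss}
Let $\beta\ge1$ and $\alpha\in(0,1/2)$. Let $A_n=(L_n,\infty)$ with
$L_n\to\infty$, or $A_n=(0,\varepsilon_n)$ with $\varepsilon_n\to0$. Let $N_n$
count the indices $i\in[\alpha n,(1-\alpha)n]$ with
$n(\lambda_{i+1}-\lambda_i)\in A_n$. If $\rho_n:=\E N_n\to\infty$, then
$N_n/\rho_n$ satisfies an LDP on $[0,\infty)$ with speed $\rho_n$ and rate
function $x\log x-x+1$.
\end{theorem}

We use the following standard facts about log-concavity; see \cite{P,LV} and
\cite[Section~2]{J}. Marginals of log-concave functions are log-concave. Hence so
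are linear images of log-concave laws, and their distribution and survival
functions. A positive log-concave variable $X$ satisfies
\begin{equation}\label{eq:lc}
\P(X\ge\E X)\ge1/e,\qquad \P(X\le t\,\E X)\le2t\quad(t>0).
\end{equation}
Since $V$ is convex, these facts apply to $\P$. In particular, $F$ and the density
$q$ of $g_0$ are log-concave, and $q$ is continuous and positive on $(0,n)$.

Constants $c,C>0$ depend only on $\beta$ unless indicated otherwise. Whenever $A$
appears in a proof, we assume $e^{-n}\le p\le p_0$, and we decrease $p_0$ finitely
many times. This forces $n$ to be large. Lemma~\ref{lem:one} will show that
$\delta\asymp(\log(1/p))^{-1/2}$, so $\delta$ is small.

\section{Reduction to conditional intensities}\label{sec:red}

In this section we state two propositions on the conditional law of a single
gap and derive Theorems~\ref{thm:ldp} and~\ref{thm:free} from them.

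Let $\FF_i$ be generated by $g_{i-1}+g_i/2$, by $g_{i+1}+g_i/2$, and by the $g_j$
with $j\not\equiv i-1,i,i+1\pmod n$. Conditioning on $\FF_i$ fixes the midpoint
of the $i$th gap relative to the other $n-2$ particles, and leaves $g_i$ as the
only degree of freedom. Let $\pi_i$ be the conditional density of $g_i$ given
$\FF_i$ under $\P$, and set
\[
\varphi_i=\int_A\pi_i(t)\,dt,\qquad
E_i=\{g_{i-1}\in A\}\cup\{g_{i+1}\in A\}.
\]
We write $H(\Q)$ for the relative entropy of a law $\Q$ with respect to $\P$.

The first proposition provides environments in which an extreme gap is
unlikely and does not interfere with its neighbors.

\begin{proposition}[Good environments]\label{pr:good}
There are events $G_i\in\FF_i$ such that:
\begin{enumerate}
\item[(a)] $\sum_i\Q(G_i^c)\le C\delta(\rho+H(\Q))$ for every law $\Q$;
\item[(b)] $\varphi_i\le\delta^7$ on $G_i$;
\item[(c)] on $G_i\cap\{\varphi_i>0\}$, we have $\P(E_i\mid\FF_i)\le\delta$ and
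$\P(E_i\cap\{g_i\in A\}\mid\FF_i)=0$.
\end{enumerate}
\end{proposition}

The second says that a change of measure with entropy $O(\rho)$ hardly affects
the averaged conditional densities.

\begin{proposition}[Stability]\label{pr:stab}
For every law $\Q$,
\[
\sum_i\int_A\big|\E_\Q[\pi_i(t)\one_{G_i}]-q(t)\big|\,dt\le C\delta(\rho+H(\Q)).
\]
\end{proposition}

Together they identify the intensity of extreme gaps under a tilt.

\begin{lemma}[Tilted intensities]\label{lem:tilt}
Let $M\ge1$ and $p\le p_0(\beta,M)$. Let $u_i:(0,\infty)\to[0,M]$ be measurable and
equal to $1$ outside $A$. Let $\Q$ be a law with $d\Q/d\P$ proportional to
$\prod_iu_i(g_i)$, and let $q_i^\Q$ be the density of $g_i$ under $\Q$. Then
\[
\sum_i\int_A|q_i^\Q-u_iq|\,dt\le C_M\delta(\rho+H(\Q)).
\]
\end{lemma}

\begin{proof}
Put $w_i=u_{i-1}(g_{i-1})u_i(g_i)u_{i+1}(g_{i+1})$. All other factors are
$\FF_i$-measurable. So the conditional density of $g_i$ under $\Q$ is
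$\pi_iw_i/\E[w_i\mid\FF_i]$. On $G_i\cap\{\varphi_i>0\}$,
Proposition~\ref{pr:good} gives $|\E[w_i\mid\FF_i]-1|\le2M^3\delta$, and
$w_i=u_i(g_i)$ when $g_i\in A$. There the conditional density on $A$ equals
$(1+O_M(\delta))u_i\pi_i$. The same holds on $G_i\cap\{\varphi_i=0\}$, where both
sides vanish on $A$. Hence
\[
\int_A\big|q_i^\Q-u_i\,\E_\Q[\pi_i\one_{G_i}]\big|\,dt
\le\Q(G_i^c)+C_M\delta\,\E_\Q[\varphi_i\one_{G_i}].
\]
Sum over $i$ and apply Propositions~\ref{pr:good}(a) and~\ref{pr:stab}. The
latter also gives
$\sum_i\E_\Q[\varphi_i\one_{G_i}]\le\rho+C\delta(\rho+H(\Q))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
For $s\in[0,1]$, let $\Lambda(s)=\log\E e^{s\sum_if_i(g_i)}$, and let $\Q_s$ be the
tilt with $u_i=e^{sf_i}$. Since $\Lambda'(s)=\sum_i\E_{\Q_s}f_i(g_i)$,
Lemma~\ref{lem:tilt} gives
\begin{equation}\label{eq:deriv}
\Big|\Lambda'(s)-\sum_i\E\big[f_i(g_i)e^{sf_i(g_i)}\big]\Big|
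\le MC'\delta(\rho+H(\Q_s)),
\end{equation}
where $C'$ depends only on $\beta$ and an upper bound for the $u_i$. By Jensen's
inequality, $\Lambda(s)\ge-M\rho$. Thus
\[
H(\Q_s)=s\Lambda'(s)-\Lambda(s)\le Me^M\rho+MC'\delta(\rho+H(\Q_s))+M\rho .
\]
For small $\delta$ this implies $H(\Q_s)\le C_M\rho$. Now integrate
\eqref{eq:deriv} over $[0,1]$.
\end{proof}

For later use, consider $f_i=-M\one_A$. Then $u_i\le1$ and $\Lambda'\le0$, so
$H(\Q_s)\le M\rho$. Hence \eqref{eq:deriv} yields
\begin{equation}\label{eq:neg}
\log\E e^{-MN}\le-(1-e^{-M})\rho+CM^2\delta\rho\qquad(M\ge1),
\end{equation}
with $C$ and $p_0$ independent of $M$.

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
Let $f\in C(\T\times[0,1])$ and $\omega>0$. By uniform continuity and
\eqref{eq:rigid} below, outside an event of probability at most $Ce^{-cn^2}$ we
have $|f(x_i/n,\cdot)-f((x_0+i)/n,\cdot)|\le\omega$ for all $i$. Here the constants
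depend on $f$ and $\omega$. Outside that event, $\rho_n\int f\,d\xi_n$ lies between
the two sums $\sum_if_i^\pm(g_i)$, where
\[
f_i^\pm(t)=\big(f((x_0+i)/n,F(t)/p_n)\pm\omega\big)\one_{A_n}(t).
\]
All three quantities are $O(n)$, so the exceptional event is negligible in their
exponential moments. Apply Theorem~\ref{thm:free} conditionally on $x_0$. The
resulting Riemann sums converge uniformly in $x_0$. Letting $\omega\to0$, we get
\[
\lim_{n\to\infty}\frac1{\rho_n}\log\E e^{\rho_n\int f\,d\xi_n}=\int(e^f-1)\,d\tau .
\]
The case $f=1$ gives exponential tightness, because the positive measures of
mass at most a given constant form a compact set. The limit is finite and
Gateaux differentiable. By \cite[Corollary~4.6.14]{DZ}, these properties imply the
LDP whose good rate function is the Legendre transform of the limit. That
transform is $h(\,\cdot\mid\tau)$. The statement about $N_n$ follows by
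contraction.
\end{proof}

\section{Control of atypical windows}\label{sec:window}

We now construct the coupling and use it to bound the lengths of windows of
consecutive particles. We then compare a long window with a single long gap.

For two gap vectors $g,g'$ and integers $a<b$, put
\[
\Delta_{ab}=\Big|\log\frac{x_b'-x_a'}{x_b-x_a}\Big|,\qquad
\chi(u)=2\beta\log\cosh\frac u2,\qquad
\Xi(g,g')=\sum_{a=0}^{n-1}\sum_{b>a}\chi(\Delta_{ab}).
\]
The sum has one term for each pair $a<b$ modulo translation by $n$. Note that
$\chi(u)\ge c\min\{u^2,u\}$ for $u\ge0$.

\begin{lemma}[Coupling]\label{lem:couple}
If $H(\Q)<\infty$, there is a coupling of $g\sim\P$ and $g'\sim\Q$ with
$\E\,\Xi(g,g')\le H(\Q)$.
\end{lemma}

\begin{proof}
For $y,y'>0$ we have
$2\log\frac{y+y'}2-\log y-\log y'=2\log\cosh(\frac12\log\frac{y'}y)$. In Euler's
product for $\sin(\pi y/n)$, the linear factors are constant multiples of
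$|y+mn|$, $m\in\Z$. Therefore
\[
V(g)+V(g')-2V\Big(\frac{g+g'}2\Big)=\Xi(g,g').
\]
Take the optimal coupling for the quadratic cost, and let $\mathbb M$ be the law of
$(g+g')/2$. Write $\operatorname{Ent}=\int f\log f$ for a law with Lebesgue
density $f$. McCann's theorem \cite[Theorem~2.2]{M} gives
$2\operatorname{Ent}(\mathbb M)\le\operatorname{Ent}(\P)+\operatorname{Ent}(\Q)$.
Up to an additive constant, $H$ is the sum of $\operatorname{Ent}$ and the mean of
$V$, and both terms are bounded below. Hence
$0\le2H(\mathbb M)\le H(\P)+H(\Q)-\E\,\Xi$, and $H(\P)=0$.
\end{proof}

Taking $\Q=\P(\,\cdot\mid B')$, we see that for any events $B,B'$,
\begin{equation}\label{eq:sets}
\Xi\ge K\text{ on }B\times B'\quad\Longrightarrow\quad\P(B')\le e^{-K\P(B)}.
\end{equation}
Next, let $\Delta_i^*$ be the supremum of $\Delta_{ab}$ over the pairs with an
endpoint in $\{i,i+1\}$. Then $\sum_i\chi(\Delta_i^*)\le4\Xi$. So under the
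coupling,
\begin{equation}\label{eq:close}
\E\,\#\{i:\Delta_i^*\ge u\}\le4H(\Q)/\chi(u),\qquad u>0.
\end{equation}

Let $D$ be the smallest positive integer such that $|x_j-x_0|\ge|j|/10$ whenever
$|j|\ge D$.

\begin{lemma}[Lengths of windows]\label{lem:window}
For all $m\ge1$ and $\gamma\in(0,1)$,
\begin{gather}
\P\big(x_m-x_0\notin[m/10,12m]\big)+\P(D>m)\le Ce^{-cm^2},\label{eq:window}\\
\P\Big(\max_{j\le n}|x_j-x_0-j|>\gamma n\Big)\le C_\gamma e^{-c_\gamma n^2}.
\label{eq:rigid}
\end{gather}
\end{lemma}

\begin{proof}
If $m\ge n$, then $x_m-x_0\in[m/2,2m]$. So let $m<n$. Take $B'=\{x_m-x_0>12m\}$
and $B=\{x_{2m}-x_{-m}\le6m\}$. Markov's inequality gives $\P(B)\ge1/2$. On
$B\times B'$ we have $\Delta_{ab}\ge\log2$ for the $m^2$ pairs with $-m<a\le0$ and
$m\le b<2m$. By \eqref{eq:sets}, $\P(B')\le e^{-cm^2}$.

For the lower tail, take $B'=\{x_{2k}-x_{-k}<k/2\}$ and $B=\{x_k-x_0\ge k\}$. Then
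$\P(B)\ge1/e$ by \eqref{eq:lc}, and the same count gives $\P(B')\le e^{-ck^2}$.
For $m\ge3$, use this with $k=\lfloor m/3\rfloor\ge m/5$. Shift invariance and a
union bound give the estimate for $D$.

For \eqref{eq:rigid}, take $k=\lfloor\gamma n/8\rfloor$,
$B'=\{x_j-x_0>j+\gamma n\}$ and $B=\{x_{j+k}-x_{-k}\le j+\gamma n/2\}$. Markov's
inequality gives $\P(B)\ge\gamma/6$, and on $B\times B'$ there are $k^2$ pairs with
$\Delta_{ab}\ge\log(1+\gamma/3)$. A downward deviation of $x_j-x_0$ is an upward
deviation of $x_n-x_j$. A union bound over $j$ finishes the proof.
\end{proof}

\begin{lemma}[Opening a gap]\label{lem:push}
Let $1\le m<n$, $s\ge m$ and $t>0$. Let $0\le a<b\le m$ and $0\le a'<b'\le m$. The
event
\[
B=\{x_b-x_a>t,\ \ x_{b'}-x_{a'}>t,\ \ x_m-x_0\le s,\ \ D\le s\}
\]
satisfies
$\P(B)\le e^{Cms}\big(\P(g_a>0.9t)+\P(g_{b'-1}>0.9t)\big)$.
\end{lemma}

\begin{proof}
Let $\Phi$ move $x_j$ to $x_b-(x_b-x_j)/10$ for $a<j<b$. Let $\Phi'$ move $x_j$ to
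$x_{a'}+(x_j-x_{a'})/10$ for $a'<j<b'$. Both maps are injective and affine, with
Jacobian at least $10^{-m}$. They send $B$ into $\{g_a>0.9t\}$ and
$\{g_{b'-1}>0.9t\}$, respectively. It suffices to show that at each point of $B$,
one of them multiplies the density by at least $e^{-Cms}$.

Call $j$ far if $40s<j<n-40s$, and put
\[
W(z)=\beta\sum_{j\text{ far}}\log\sin\frac{\pi(x_j-z)}n,\qquad z\in[x_0,x_m].
\]
On $B$, the circular distance from $z$ to a far particle $x_j$ is at least
$\min\{j,n-j\}/20$. Hence $|W''|\le C/s$ and $|W'(z)-W'(x_0)|\le C$. If
$W'(x_0)\ge0$, use $\Phi$, which moves particles to the right. Otherwise use
$\Phi'$, which moves them to the left. In either case, $W$ decreases by at most
$Cs$ for each of the at most $m$ moved particles.

At most $m(80s+1)$ other pairs involve a moved particle. Every gap keeps at least
a tenth of its length, and therefore so do both arcs between any two particles.
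By concavity of the sine, each of these pairs loses at most a factor $10^\beta$.
\end{proof}

\section{Stability of the conditional intensities}\label{sec:stab}

Proposition~\ref{pr:stab} rests on a formula for $\pi_i$ and on the regularity of
$p$ as a function of the threshold. We state these facts, deduce the proposition,
and then prove them.

For $j\in\Z$ with $j\not\equiv i,i+1\pmod n$, let
$r_{ij}=|x_j-x_i|+|x_j-x_{i+1}|$. This is twice the distance from $x_j$ to the
midpoint of the $i$th gap, so it is $\FF_i$-measurable. Put
\[
K_i(t)=\kappa(t)\prod_j\Big(1-\frac{t^2}{r_{ij}^2}\Big)_+^\beta,\qquad
z_i=\int_0^\infty t^\beta K_i(t)\,dt,\qquad T_i=\sum_jr_{ij}^{-2},
\]
where $\kappa(t)=\big(\frac{\sin(\pi t/n)}{\pi t/n}\big)^\beta$ for $t<n$ and
$\kappa(t)=0$ for $t\ge n$. Both $\kappa$ and $K_i$ are nonincreasing.

\begin{lemma}[Conditional density]\label{lem:cond}
We have $\pi_i(t)=t^\beta K_i(t)/z_i$ and $1/z_i\le C(1+T_i)^{(\beta+1)/2}$.
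Moreover, $t\mapsto\P(g_0<t)/t^{\beta+1}$ is nonincreasing.
\end{lemma}

\begin{lemma}[Tails of one gap]\label{lem:one}
For long gaps, $\log(1/p)\asymp L^2$, and hence $L\le C\sqrt n$. For short gaps,
$c\varepsilon^{\beta+1}\le p\le2\varepsilon$. In both cases, with $\eta=\delta^3$,
\begin{equation}\label{eq:reg}
\big|\P(g_0\in e^{\pm\eta}A)-p\big|\le C\delta p .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pr:stab}]
Assume $H(\Q)<\infty$ and use the coupling of Lemma~\ref{lem:couple}. Primes denote
quantities computed from $g'$. If $\Delta_i^*<\eta$, then
$e^{-\eta}\le r_{ij}'/r_{ij}\le e^\eta$ for all $j$. Consequently
$K_i(e^\eta t)\le K_i'(t)\le K_i(e^{-\eta}t)$ and
$|\log(z_i'/z_i)|\le(\beta+1)\eta$. Thus both $\pi_i$ and $\pi_i'$ lie between
\[
\pi_i^\pm(t):=e^{\pm(\beta+1)\eta}\,t^\beta K_i(e^{\mp\eta}t)/z_i .
\]
These two functions depend on $g$ only. A change of variables and \eqref{eq:reg}
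give
\[
\E\int_A(\pi_i^+-\pi_i^-)\,dt
=e^{2(\beta+1)\eta}\P(g_0\in e^{-\eta}A)-e^{-2(\beta+1)\eta}\P(g_0\in e^\eta A)
\le C\delta p .
\]
If $\Delta_i^*\ge\eta$, we use Proposition~\ref{pr:good}(b) instead. Since $\pi_i$
and $\pi_i'$ are probability densities, in all cases
\[
\int_A\big|\pi_i'\one_{G_i}(g')-\pi_i\one_{G_i}(g)\big|\,dt
\le\int_A(\pi_i^+-\pi_i^-)\,dt+\one_{G_i^c}(g')+\one_{G_i^c}(g)
+2\delta^7\one\{\Delta_i^*\ge\eta\}.
\]
Also $q=\E\pi_i$, so $\int|\E[\pi_i\one_{G_i}]-q|\,dt=\P(G_i^c)$. Take
expectations and sum over $i$. Proposition~\ref{pr:good}(a), applied to $\Q$ and to
$\P$, bounds the terms involving $G_i^c$. By \eqref{eq:close}, the last term
contributes at most $C\delta^7\eta^{-2}H(\Q)=C\delta H(\Q)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cond}]
Let $g_i=t$. The two endpoints of the gap contribute the factor
$\sin^\beta(\pi t/n)$ to the density, which is proportional to $t^\beta\kappa(t)$.
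A particle at position $y$ relative to the midpoint contributes, up to an
$\FF_i$-measurable factor, the $\beta$th power of
\[
\frac{\sin(\pi(y-t/2)/n)\,\sin(\pi(y+t/2)/n)}{\sin^2(\pi y/n)}
=\prod_{m\in\Z}\Big(1-\frac{t^2}{4(y+mn)^2}\Big).
\]
The particles stay ordered exactly when $t<\min_jr_{ij}$. This proves the formula.
For $t\le\frac12(1+T_i)^{-1/2}$ we have
$K_i(t)\ge\kappa(t)(1-t^2T_i)^\beta\ge c$, which bounds $z_i$ from below. Finally,
$q(t)/t^\beta=\E[K_0(t)/z_0]$ is nonincreasing, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
For short gaps, $p\le2\varepsilon$ by \eqref{eq:lc}. Since $\P(g_0<2)\ge1/2$, the
last claim of Lemma~\ref{lem:cond} gives $p\ge\frac12(\varepsilon/2)^{\beta+1}$. It
also gives \eqref{eq:reg}.

For long gaps, \eqref{eq:window} with $m=\lfloor t/12\rfloor$ yields
$\P(g_0>t)\le Ce^{-ct^2}$. Now let $t_0\le t\le n/30$, with $t_0$ a large constant.
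Put $\ell=\lceil11t\rceil$, and apply Lemma~\ref{lem:push} with $m=2\ell-1$,
$s=12m$, $[a,b]=[\ell-1,m]$ and $[a',b']=[0,\ell]$. By \eqref{eq:window},
$\P(B)\ge1/2$. As $a=b'-1$, we obtain
\begin{equation}\label{eq:lower}
\P(g_{\ell-1}>0.9t)\ge e^{-Ct^2}.
\end{equation}
The upper bound and $p\ge e^{-n}$ give $L\le C\sqrt n$. Then \eqref{eq:lower} shows
that $L$ is large and $\log(1/p)\asymp L^2$. The function $-\log F$ is convex,
nonnegative and nondecreasing, and it is at most $CL^2$ at $3L$. Its slope on
$[0,2L]$ is therefore at most $CL$. Hence
$|\log F(e^{\pm\eta}L)-\log p|\le C\eta L^2=C\delta$.
\end{proof}

\section{Good environments}\label{sec:good}

We prove Proposition~\ref{pr:good}. In each case we first show that a slightly
enlarged bad event has $\P$-probability at most $\delta p$. The coupling then
transfers this bound to $\Q$.

\subsection{Long gaps}
Let $k=\lfloor c_1L\rfloor$, with a small constant $c_1$ chosen below, and put
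\[
G_i=\{x_{i+1+k}-x_{i-k}\le1.4L\},\qquad B_i=\{x_{i+1+2k}-x_{i-2k}>1.2L\}.
\]
Since $k\ge1$ and $4k+1<n$, we have $G_i\in\FF_i$.

\begin{proof}[Proof of Proposition~\ref{pr:good} for long gaps]
Let $m=4k+1$ and $s=C_1L$. By \eqref{eq:window} and Lemma~\ref{lem:one}, we can fix
$C_1$ so large that $\P(x_m-x_0>s)+\P(D>s)\le pe^{-L^2}$ whenever $c_1\le1$.
Lemma~\ref{lem:push} with $[a,b]=[a',b']=[0,m]$ then gives
\[
\P(B_i)\le pe^{-L^2}+e^{Cms}\big(\P(g_{i-2k}>1.08L)+\P(g_{i+2k}>1.08L)\big).
\]
Since $F$ is log-concave and $F(0)=1$, we have
$F(1.08L)\le p^{1.08}\le pe^{-cL^2}$. Choose $c_1$ so small that
$Cms\le cL^2/2$. With a new constant $c$, we obtain
\begin{equation}\label{eq:bad}
\P(B_i)\le3pe^{-cL^2}\le\delta p .
\end{equation}
Now use Lemma~\ref{lem:couple}. If $g'\notin G_i$ and $g\notin B_i$, then
$\Delta_{ab}\ge\log(7/6)$ for the $k^2$ pairs with $i-2k\le a<i-k$ and
$i+1+k<b\le i+1+2k$. Modulo $n$, a given pair arises from at most $k$ values of
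$i$. So there are at most $C\Xi/k$ such indices $i$. This gives
$\sum_i\Q(G_i^c)\le\delta\rho+CH(\Q)/k$, which is (a).

On $G_i$, at least $2k$ of the $r_{ij}$ are at most $2.8L$. Thus $L^2T_i\ge k/4$. The
inequality $(1-4y)_+\le(1-y)_+e^{-3y}$ for $y\ge0$ shows that
$K_i(2t)\le K_i(t)e^{-3\beta t^2T_i}$. Therefore
\[
\varphi_i=\frac{2^{\beta+1}}{z_i}\int_{L/2}^\infty t^\beta K_i(2t)\,dt
\le2^{\beta+1}e^{-3\beta k/16}\le\delta^7,
\]
which is (b).

If $\varphi_i>0$, then $r_{i,i-1}=2g_{i-1}+g_i$ and $r_{i,i+2}=2g_{i+1}+g_i$ both
exceed $L$. On $G_i$ their sum is at most $2.8L$. Hence each is less than $1.8L$,
and $g_{i\pm1}<0.9L$. So $E_i$ cannot occur, which proves (c).
\end{proof}

\subsection{Short gaps}
Here the good event is $G_i=\{T_i\le\varepsilon^{-1.8}\}$. We need one tail
estimate.

\begin{lemma}[Crowded environments]\label{lem:T}
For $u\ge1$, we have $\P(T_i>u)\le Cu^{-0.7(\beta+1)}$.
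\end{lemma}

\begin{proof}
In our units, the three-point correlation function is at most
$C\prod_{a<b}|y_a-y_b|^\beta$, uniformly in $n$. This is \cite[Lemma~2.4]{X1}, which
is based on a moment bound of Assiotis and Najnudel. Counting triples gives
$\P(x_2-x_0<r)\le Cr^{3\beta+2}$. In particular,
\begin{equation}\label{eq:three}
\P(x_{i+2}-x_i<r)\le Cr^{1.45(\beta+1)},\qquad r\le1 .
\end{equation}
Every $r_{0j}$ is at least $r_*:=\min\{x_1-x_{-1},x_2-x_0\}$, and $r_{0j}\ge|j|/10$
for $|j|\ge D$. Thus $T_0\le2Dr_*^{-2}+C$. For large $u$, it follows that
\[
\P(T_0>u)\le\P(D>u^{0.02})+\P(r_*<2u^{-0.49}).
\]
Apply \eqref{eq:window} and \eqref{eq:three}, noting that $0.49\cdot1.45>0.7$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:good} for short gaps]
By Lemmas~\ref{lem:T} and~\ref{lem:one},
\[
\P(T_i>\varepsilon^{-1.6})\le C\varepsilon^{1.12(\beta+1)}\le\delta p .
\]
Under the coupling, $T_i'\le e^{2\Delta_i^*}T_i$. So if $g'\notin G_i$ and
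$T_i\le\varepsilon^{-1.6}$, then $\Delta_i^*\ge0.1\log(1/\varepsilon)$. By
\eqref{eq:close}, $\sum_i\Q(G_i^c)\le\delta\rho+C\delta^2H(\Q)$. This is (a).

On $G_i$, Lemma~\ref{lem:cond} gives
$\varphi_i\le\varepsilon^{\beta+1}/z_i\le C\varepsilon^{0.1(\beta+1)}\le\delta^7$,
which is (b).

Let $r=\min\{r_{i,i-1},r_{i,i+2}\}$. On $G_i$ we have $r\ge\varepsilon^{0.9}$. The
density $\pi_i$ is supported on $(0,r)$, and $E_i=\{g_i>r-2\varepsilon\}$. This event
is disjoint from $\{g_i<\varepsilon\}$. Since $K_i$ is nonincreasing,
\[
\P(E_i\mid\FF_i)\le1-(1-2\varepsilon/r)^{\beta+1}\le C\varepsilon^{0.1}\le\delta .
\]
This proves (c).
\end{proof}

\section{The hard-core constraint}\label{sec:hard}

The upper bound in Theorem~\ref{thm:hard} follows from a bounded tilt. For the lower
bound, we control the derivative of $\log\P(N=0)$ by a boundary density.
Log-concavity compares this density with the mass of a thin layer, and
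Lemma~\ref{lem:tilt} estimates that mass.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Put $a=\sqrt\delta\asymp(\log(1/p))^{-1/4}$. Taking $M=\log(1/\delta)$ in
\eqref{eq:neg} gives $\log\P(N=0)\le-(1-Ca)\rho$.

For the converse, fix $n$ and the type of $A$. Denote the threshold, $L$ or
$\varepsilon$, by $t$. We regard $t$, $a$ and
\[
\psi:=-\frac1n\log\P(N=0)
\]
as functions of $p\in[e^{-n},p_0]$. The constraint $N=0$ is jointly convex in $(g,t)$,
and it holds near $g=(1,\dots,1)$. So $\psi$ is a finite convex function of $t$. As
$|dp/dt|=q(t)$ is continuous and positive, $\psi$ is locally Lipschitz in $p$. We
claim that almost everywhere
\begin{equation}\label{eq:ode}
\frac{d\psi}{dp}\le1+Ca\Big(1+\frac\psi p\Big).
\end{equation}

Let $\Q=\P(\,\cdot\mid N=0)$. This law is log-concave and shift invariant, and
$H(\Q)=n\psi$. Under $\Q$, the gap $g_0$ has a log-concave density $f$ with mean
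one. Enlarging $A$ by an adjacent interval $J$ multiplies $\P(N=0)$ by at least
$1-n\Q(g_0\in J)$. Letting $J$ shrink, we find
\begin{equation}\label{eq:boundary}
|d\psi/dt|\le f(t),
\end{equation}
where $f(t)$ denotes the limit from inside $A^c$.

Let $A'\supset A$ be the set of the same type with $\P(g_0\in A')=(1+a)p$. Its
parameter $\delta'$ is comparable to $\delta$, by Lemma~\ref{lem:one}. Let $v$ be the
length of the interval $S=A'\setminus A$. Apply Lemma~\ref{lem:tilt} with $A'$ in
place of $A$ and with $u_i=\one_{A^c}$. This gives
\begin{equation}\label{eq:layer}
\Q(g_0\in S)\le ap+C\delta(p+\psi).
\end{equation}

We next compare $f(t)$ with this mass. For long gaps, $f$ is nonincreasing on
$[2,L]\supset S$. Indeed, otherwise $f$ would be nondecreasing on $[0,s]$ for some
$s>2$, and its mean would be at least $s/2>1$. For short gaps, $e^{2s}f(s)$ is
nondecreasing on $(\varepsilon,1/2)$. Otherwise $\log f$ would have slope less than
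$-2$ beyond some $s<1/2$, and the mean would be at most $s+1/2<1$. In this case
also $S\subset(0,\delta)$. In both cases, therefore,
\begin{equation}\label{eq:f}
f(t)\le(1+C\delta)\,\Q(g_0\in S)/v .
\end{equation}

Finally, $F$ is log-concave, so on $S$ the ratio $q/F$ is at most its value $q(t)/p$
at $t$. Also $F\le(1+a)p$ on $S$. Thus $ap=\int_Sq\le(1+a)vq(t)$. Combining this with
\eqref{eq:boundary}--\eqref{eq:f}, we get
\[
\frac{d\psi}{dp}\le\frac{f(t)}{q(t)}
\le(1+C\delta)(1+a)\Big(1+\frac{C\delta}a\Big(1+\frac\psi p\Big)\Big).
\]
Since $\delta/a=a$, this proves \eqref{eq:ode}.

It remains to integrate. At $p_1=e^{-n}$, a union bound gives
$\psi(p_1)\le p_1(1+np_1)$. The function $a$ is increasing, and
$np_1\le Cn^{-1/4}\le Ca(p)$. Let $y=\sup_{p_1\le u\le p}\psi(u)/u$, which is finite.
Integrating \eqref{eq:ode} from $p_1$ to $u\le p$ gives $y\le1+Ca(p)(1+y)$. Hence
$y\le1+Ca(p)$, with a larger $C$. That is, $\log\P(N=0)\ge-(1+Ca)\rho$.
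\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tails}]
By Theorem~\ref{thm:hard}, it suffices to find the asymptotics of $p$.

(i) The probability that a fixed arc of length $t$, in our units, is empty equals
$R(t)=\int_t^\infty F(s)\,ds$. For $t\to\infty$ with $t=O(\sqrt{\log n})$,
\cite[Theorem~1.1]{X2} states that
\begin{equation}\label{eq:xu}
\log R(t)=-\frac{\beta\pi^2t^2}{16}+\frac{(\beta-2)\pi t}4
+\gamma_\beta\log(\pi t)+\log\tau_\beta+O(1/t).
\end{equation}
The function $R$ is log-concave. So $p/R(L)=-(\log R)'(L)$ lies between
$\log(R(L-1)/R(L))$ and $\log(R(L)/R(L+1))$. Both equal $\beta\pi^2L/8+O(1)$, and
(i) follows.

(ii) Put $b_n=\E[1/z_0]$. By Lemma~\ref{lem:cond}, for $t\le1$,
\[
0\le b_n-\frac{q(t)}{t^\beta}=\E\frac{1-K_0(t)}{z_0}
\le C\,\E\Big[\min\{1,t^2(1+T_0)\}\,(1+T_0)^{(\beta+1)/2}\Big].
\]
By Lemma~\ref{lem:T}, $(b_n)$ is bounded, and the right-hand side tends to zero as
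$t\to0$, uniformly in $n$. Thus $p=(b_n+o(1))\varepsilon^{\beta+1}/(\beta+1)$. By
\cite[Corollary~1.3]{X1},
$\P(\min_ig_i\ge n^{-1/(\beta+1)})\to e^{-a_\beta/(\beta+1)}$. Comparison with
Theorem~\ref{thm:hard} at this threshold shows that $b_n\to a_\beta$.
\end{proof}

\section{Gaussian ensembles}\label{sec:gauss}

The proof of Theorem~\ref{thm:free} needs little more than convexity and two-sided
bounds on the mean gaps. We now go through its ingredients for the Gaussian
ensembles. The lower bound in Theorem~\ref{thm:hard} uses shift invariance of the
constrained law, and we do not claim it in this setting.

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Put $x_a=n\lambda_a$, $g_i=x_{i+1}-x_i$ and $p_i=\P(g_i\in A)$. Let $I$ and $I'$ be the
sets of integers in $[\alpha n,(1-\alpha)n]$ and $[\alpha n/2,(1-\alpha/2)n]$. Sums
over $i$ now run over $I$, and $u_i=1$ for $i\notin I$. At site $i$ we replace $p$ and
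$q$ by $p_i$ and the density of $g_i$. Constants may depend on $\alpha$. Johnston
\cite[Section~2 and Appendix]{J} deduced from gap universality that, for
$\beta\ge1$, there is $b\ge1$ with
\[
b^{-1}\le\E g_i\le b\qquad\text{for }\alpha n/4\le i\le(1-\alpha/4)n .
\]

\emph{Coupling.} The energy of $(x_1,\dots,x_n)$ is
$-\beta\sum_{j<l}\log(x_l-x_j)+\frac\beta{2n}\sum_jx_j^2$. It is convex, and its
midpoint defect is at least $\Xi:=\sum_{1\le j<l\le n}\chi(\Delta_{jl})$. We only use
laws $\Q$ with bounded density relative to $\P$, so all integrals in the proof of
Lemma~\ref{lem:couple} are finite. Hence that lemma, \eqref{eq:sets} and
\eqref{eq:close} hold.

\emph{Windows.} Consider a window of $m\le\alpha n/10$ gaps with an endpoint
$i\in I'$. The proof of \eqref{eq:window} shows that its length lies in
$[m/(10b),12bm]$ except with probability $Ce^{-cm^2}$. Define $D$ at $i$ by requiring
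$|x_j-x_i|\ge c_2|j-i|$ for all $1\le j\le n$ with $|j-i|\ge D$, where
$c_2=\alpha/(200b)$. For $|j-i|>\alpha n/10$, this follows from the bound for
$m=\lfloor\alpha n/10\rfloor$. So $\P(D>m)\le Ce^{-cm^2}$ for $m\le\alpha n/10$. For
long gaps, the window bound and $\rho_n\to\infty$ force $L=O(\sqrt{\log n})$. All
windows used for long gaps are therefore in this range.

\emph{Opening a gap.} Lemma~\ref{lem:push} holds for windows starting at $i\in I'$
and $s\le n$. Call $j$ far if $|j-i|>2s/c_2$, and take
$W(z)=\beta\sum_{j\text{ far}}\log|x_j-z|-\beta z^2/(2n)$. Again $|W''|\le C/s$, and
the rest of the proof is unchanged.

\emph{One gap.} Let $\FF_i$ be generated by $x_i+x_{i+1}$ and the other particles.
Lemma~\ref{lem:cond} holds with $\kappa(t)=e^{-\beta t^2/(4n)}$ and with the product
over $j\in\{1,\dots,n\}\setminus\{i,i+1\}$. The proof of \eqref{eq:lower} bounds the
tail of one prescribed gap. We use it with $\ell=\lceil11bt\rceil$ and $s=12bm$. For
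short gaps we use $\P(g_i<2b)\ge1/2$. Thus, for every $i\in I$, we have
$\log(1/p_i)\asymp L^2$ or $p_i\ge c\varepsilon^{\beta+1}$, respectively, and
\eqref{eq:reg} holds.

\emph{Good environments.} For long gaps, \eqref{eq:bad} becomes
$\P(B_i)\le e^{-cL^2}(p_i+p_{i-2k}+p_{i+2k})$. Its sum over $I$ is at most
$e^{-cL^2}(3\rho+4k)\le\delta\rho$, which is all that the proof uses.

For short gaps we need a new proof of \eqref{eq:three}. By \eqref{eq:lc}, the event
$B=\{g_i,g_{i+1}\ge c\}$ has probability at least $0.97$ if $c$ is small. Let
$B'=\{x_{i+2}-x_i<r\}$. On $B\times B'$, three pairs have $\Delta\ge\log(c/r)$. Since
$\chi(u)\ge\beta u-C$, \eqref{eq:sets} gives $\P(B')\le Cr^{2.91\beta}$. This implies
\eqref{eq:three} because $\beta\ge1$. Lemma~\ref{lem:T} is needed only at
$u=\varepsilon^{-1.6}$. There $u^{0.02}\le\alpha n/10$, because
$1\le\rho\le Cn\varepsilon$.

With these inputs, the proofs of Propositions~\ref{pr:good} and~\ref{pr:stab},
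Lemma~\ref{lem:tilt} and Theorem~\ref{thm:free} apply as written. For every
$\theta\in\mathbb R$, they give
\[
\frac1{\rho_n}\log\E e^{\theta N_n}=e^\theta-1+O_\theta(\delta_n).
\]
Since $\delta_n\to0$, the G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ} completes
the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} G.~Ben Arous and P.~Bourgade. Extreme gaps between eigenvalues of
random matrices. \emph{Ann. Probab.} 41 (2013), 2648--2681.

\bibitem{BG} G.~Ben Arous and A.~Guionnet. Large deviations for Wigner's law and
Voiculescu's non-commutative entropy. \emph{Probab. Theory Related Fields} 108
(1997), 517--542.

\bibitem{B} P.~Bourgade. Extreme gaps between eigenvalues of Wigner matrices.
\emph{J. Eur. Math. Soc.} 24 (2022), 2823--2873.

\bibitem{C} C.~Charlier. Largest gaps between bulk eigenvalues of
unitary-invariant random Hermitian matrices. arXiv:2602.07524.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and
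Applications}, 2nd ed. Springer, 1998.

\bibitem{EHL} M.~Erbar, M.~Huesmann and T.~Lebl\'e. The one-dimensional log-gas
free energy has a unique minimizer. \emph{Comm. Pure Appl. Math.} 74 (2021),
615--675.

\bibitem{FW1} R.~Feng and D.~Wei. Large gaps of CUE and GUE. arXiv:1807.02149.

\bibitem{FW2} R.~Feng and D.~Wei. Small gaps of circular $\beta$-ensemble.
\emph{Ann. Probab.} 49 (2021), 997--1032.

\bibitem{HO} C.~Hirsch and T.~Owada. Large deviation principle for geometric and
topological functionals and associated point processes. \emph{Ann. Appl.
Probab.} 33 (2023), 4008--4043.

\bibitem{J} S.~G.~G.~Johnston. Log-concavity and concentration bounds for
$\beta$-ensemble gaps. arXiv:2601.04869.

\bibitem{LLM} B.~Landon, P.~Lopatto and J.~Marcinek. Comparison theorem for some
extremal eigenvalue statistics. \emph{Ann. Probab.} 48 (2020), 2894--2919.

\bibitem{LS} T.~Lebl\'e and S.~Serfaty. Large deviation principle for empirical
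fields of log and Riesz gases. \emph{Invent. Math.} 210 (2017), 645--757.

\bibitem{LV} L.~Lov\'asz and S.~Vempala. The geometry of logconcave functions and
sampling algorithms. \emph{Random Structures Algorithms} 30 (2007), 307--358.

\bibitem{M} R.~J.~McCann. A convexity principle for interacting gases.
\emph{Adv. Math.} 128 (1997), 153--179.

\bibitem{P} A.~Pr\'ekopa. On logarithmic concave measures and functions.
\emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.

\bibitem{VV} B.~Valk\'o and B.~Vir\'ag. Large gaps between random eigenvalues.
\emph{Ann. Probab.} 38 (2010), 1263--1279.

\bibitem{V} J.~P.~Vinson. \emph{Closest spacing of eigenvalues}. Ph.D. thesis,
Princeton University, 2001. arXiv:1111.2743.

\bibitem{X1} T.~Xu. Smallest gaps of the circular $\beta$-ensemble for arbitrary
$\beta>0$. arXiv:2612.20193.

\bibitem{X2} T.~Xu. Gap probabilities for the circular $\beta$-ensemble.
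arXiv:2612.48946.

\end{thebibliography}

\end{document}
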